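\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\arcsl}{\operatorname{arcsl}}

\title{Exact divisibility and least periods of the Taylor coefficients of the Jacobi theta constant $\theta_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Romik proved that the normalized Taylor coefficients $d(n)=1,1,-1,51,849,\ldots$ of the theta constant $\theta_3$ at $x=1$ are integers. We sharpen this theorem at every prime. For $p\equiv3\pmod 4$ we factor $d(n)$ into a ratio of factorials, a unit, and a $p$-adic analytic function. This gives a sharp lower bound for the power of $p$ dividing $d(n)$, together with all cases of equality. For $p\equiv1\pmod4$ and $p=2$ we find the least period of $d(n)$ modulo every power of $p$. Among the primes $p\equiv 1\pmod 4$, exactly one, $p=5$, is exceptional.
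\end{abstract}

\section{Introduction}

\subsection{The integers $d(n)$ and the primes $p\equiv 3\pmod 4$}

Let $\theta_3(x)=\sum_{k\in\Z}e^{-\pi k^2x}$. Romik \cite{romik} defined numbers $d(n)$ by the expansion
$$
\frac{1}{\sqrt{1+w}}\,\theta_3\left(\frac{1-w}{1+w}\right)=\theta_3(1)\sum_{n=0}^\infty\frac{d(n)}{(2n)!}\Phi^nw^{2n},
\qquad \Phi=\frac{\Gamma(\frac14)^8}{128\pi^4},
$$
and his main theorem is that they are integers:
$$
(d(n))_{n=0}^\infty=1,\,1,\,-1,\,51,\,849,\,-26199,\,1341999,\,82018251,\ldots
$$
He also asked how they behave modulo prime powers, and what their periods are \cite[Section~8, Problem~2]{romik}.

Write $v_p$ for the $p$-adic valuation. The values of $v_3(d(n))$ begin $0,0,0,1,1,2,2,4,4,4$. We will see that for all $n$,
\begin{equation}\label{eq:three}
v_3(d(n))=v_3\left(\frac{(4n)!}{3^n\,n!}\right).
\end{equation}
To state the general result, put
$$
E_p(M)=v_p\left(\frac{M!}{p^m\,m!}\right),\qquad\text{where } m=\left\lfloor\frac{M}{p+1}\right\rfloor .
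$$
For a $p$-adically complete ring $R$, let $R\langle X\rangle$ be the ring of power series over $R$ whose coefficients tend to $0$.

\begin{thm}[Factorization of $d(n)$]\label{thm:inert}
Let $p=4q-1$ be prime. There are a unit $u\in\Z_p^\times$ and power series
$$
f_r(X)\in\frac{d(r)}{(4r)!}+pX\,\Z_p\langle X\rangle\qquad(0\le r<q)
$$
such that for all $n=qm+r$ with $m\ge0$,
\begin{equation}\label{eq:factor}
d(n)=\frac{(4n)!}{p^m\,m!}\,u^m f_r(m).
\end{equation}
In particular $v_p(d(n))\ge E_p(4n)$, with equality if and only if $p\nmid d(r)$.
\end{thm}

Since $d(0),d(1),d(2)=\pm1$, equality always holds for $r\le2$. The table in the Appendix shows that for $p=3,7,11,19,23,31$ it holds for every $n$; the case $p=3$ is \eqref{eq:three}. Strict inequality does occur, because $71\mid d(5)$. In such a residue class the excess is $v_p(f_r(m))$, for which we do not have a closed formula.

\begin{corr}[Growth rate and last nonzero residue]\label{cor:vanish}
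Let $p=4q-1$ be prime.
\begin{enumerate}
\item[(a)] We have $\liminf_{n\to\infty}v_p(d(n))/n=4/(p^2-1)$.
\item[(b)] Let $e\ge1$, and let $k$ be the least positive integer with $k+E_p(k)\ge e$. Then $k\le e$, and
$$
d(n)\equiv0\pmod{p^e}\qquad\text{for all } n\ge kp^2/4 .
$$
\item[(c)] Let $N$ be the largest integer below $kp^2/4$ for which $p\nmid d(N\bmod q)$. Then $N\ge(kp^2-p)/4$ and $d(N)\not\equiv0\pmod{p^e}$. If $p\nmid k$, then $d(N)$ is the last term that is nonzero modulo $p^e$.
\end{enumerate}
\end{corr}

For example, the last term not divisible by $p$ is always $d((p^2-1)/4)$.

\subsection{The least periods at the other primes}

By the \emph{least period} of $d(n)$ modulo $p^e$ we mean the least $T\ge1$ such that $d(n+T)\equiv d(n)\pmod{p^e}$ for all large $n$.

\begin{thm}[Least periods for $p\equiv1\bmod 4$]\label{thm:split}
Let $p=4q+1$ be prime and $e\ge1$. Let $\nu$ be the multiplicative order modulo $p$ of
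$$
C=2^q\binom{2q}{q}.
$$
The least period of $d(n)$ modulo $p^e$ is
$$
T_e=\begin{cases}q\nu\,p^{e-1}&\text{if } p\ne5,\\ 2\cdot5^{\max(e-2,\,0)}&\text{if } p=5.\end{cases}
$$
Moreover, for a given $n\ge0$, each of the two congruences
\begin{equation}\label{eq:two-cong}
d(n+T_e)\equiv d(n),\qquad d(n+qp^{e-1})\equiv C^{p^{e-1}}d(n)\pmod{p^e}
\end{equation}
holds if and only if $p^e\mid p^{4n}d(n)$. In particular, both hold for $n\ge e/4$.
\end{thm}

We will check that $C$ is a square modulo $p$, so that $T_e$ divides $p^{e-1}(p-1)^2/8$. For $p=5,13,17$ we get $T_1=2,18,32$, the periods listed in \cite[Conjecture~13]{romik}. For $p=41$ we get $T_1=100$, which is half of $(p-1)^2/8$.

\begin{thm}[Least periods for $p=2$]\label{thm:two}
For $e\ge3$, the least period of $d(n)$ modulo $2^e$ is $2^{e-1}$.
\end{thm}

The least periods modulo $2$ and $4$ are $1$ and $4$ \cite{km}. By the Chinese remainder theorem, the least period is therefore now known for every modulus. The theorems also strengthen Romik's integrality theorem to
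$$
d(n)\prod_{p\equiv3\ (4)}p^{-E_p(4n)}\in\Z ,
$$
and they show that for every prime $\ell$ there is an arithmetic progression of indices $n$ on which this integer is prime to $\ell$.

\subsection{A lemniscatic generating function}

Our proofs use a second generating function for the $d(n)$'s. Let $s(z)$ be the lemniscate sine, that is, the inverse function of
\begin{equation}\label{eq:arcsl}
\arcsl(s)=\int_0^s\frac{dt}{\sqrt{1-t^4}}=\sum_{k=0}^\infty\frac1{4^k}\binom{2k}{k}\frac{s^{4k+1}}{4k+1}.
\end{equation}

\begin{prop}\label{prop:gauss}
The series
$$
F(z)=\sum_{n=0}^\infty 2^nd(n)\frac{z^{4n}}{(4n)!}
$$
defines an entire function, and $(\log F)''=s^2$.
\end{prop}

Thus $F$ is the entire function that Gauss used as the denominator of the lemniscate sine. Up to notation, the proposition is a case of results of Wakhare and Vignat \cite{wv} on the cumulants of the discrete normal distribution. We include a short proof.

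For $p\equiv3\pmod4$ we show that a single term of $\log F$, the one of degree $p+1$, controls the denominators of $F$. For $p\equiv1\pmod4$ we write $F$ as a sum of $p$ rotated and translated copies of itself, each of which is $p$-adically close to an exponential function.

\subsection{Connections to previous work}

Romik's conjectures modulo primes were taken up by Scherer \cite{scherer}, by Guerzhoy, Mertens and Rolen \cite{gmr}, who also treat prime powers, and by Wakhare \cite{wakhare}. Kim and Lee \cite{kl}, extending work of Larson and Smith \cite{ls}, proved eventual vanishing modulo $p^e$ for $p\equiv3\pmod4$, $p>3$. The strongest earlier results that we know of are those of Krattenthaler and M\"uller \cite[Theorem~1]{km}:
\begin{enumerate}
\item[(i)] If $p\equiv3\pmod4$ and $e\ge2$, then $p^e\mid d(n)$ for $n\ge(e-1)p^2/2$.
\item[(ii)] If $p\equiv1\pmod4$, then $(d(n))_{n\ge e+1}$ has period $p^{e-1}(p-1)^2/4$ modulo $p^e$.
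\item[(iii)] If $e\ge3$, then $(d(n))_{n\ge0}$ is purely periodic modulo $2^e$ with period $2^{e-1}$.
\end{enumerate}
These periods are not claimed to be minimal. On the basis of computations, Krattenthaler and M\"uller suggest that (i) and (ii) can be improved by a factor of about $2$, and that (iii) is optimal. Our results confirm all three predictions. We use (iii) in the proof of Theorem~\ref{thm:two}, where only minimality is new. We do not use (i) or (ii).

Several ingredients have well-known relatives. The growth rate in Corollary~\ref{cor:vanish}(a) amounts to a $p$-adic radius of convergence of $F$, and the corresponding radius for the sigma function at supersingular primes was studied by Bannai, Kobayashi and Yasuda \cite{bky}. Theorem~\ref{thm:inert} concerns the individual coefficients. Translates of theta functions by torsion points are a standard tool of $p$-adic interpolation \cite{bk}, and the unit property in Lemma~\ref{lem:units}(b) is familiar from the theory of elliptic units; see also \cite{kk}. The factor $1-\rho^{4n}/c$ in Proposition~\ref{prop:finite} plays the role of the Euler factor in $p$-adic interpolation in the style of Katz \cite{katz}.

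\subsection{Structure of the paper}

Section~\ref{sec:F} proves Proposition~\ref{prop:gauss} and collects identities for $F$. Sections~\ref{sec:inert} and~\ref{sec:vanish} treat the primes $p\equiv3\pmod4$. Section~\ref{sec:finite} derives a formula for $d(n)$ at a prime $p\equiv1\pmod4$, and Section~\ref{sec:split} deduces Theorem~\ref{thm:split} from it. The prime $2$ is the subject of Section~\ref{sec:two}. Some remaining questions appear in Section~\ref{sec:open}.

\section{Proof of Proposition~\ref{prop:gauss}, and some identities}\label{sec:F}

Put
$$
\varpi=\frac{\Gamma(\frac14)^2}{2\sqrt{2\pi}},\qquad \Lambda=\varpi\Z[i],\qquad\kappa=\frac{\pi}{\varpi^2},\qquad z_0=\frac{(1+i)\varpi}2 .
$$
We use the following classical facts \cite[Ch.~15]{cox}. The function $s$ is meromorphic on $\C$, and its poles are simple and form the set $z_0+\Lambda$. It satisfies $s'^2=1-s^4$, $s(iz)=is(z)$, $s(z+\varpi)=-s(z)$, and
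\begin{equation}\label{eq:euler}
s(z+w)=\frac{s(z)s'(w)+s'(z)s(w)}{1+s(z)^2s(w)^2},\qquad s((1+i)z)=\frac{(1+i)s(z)}{s'(z)} .
\end{equation}
The Weierstrass function of $\Lambda$ is $\wp=1/s^2$, and $\wp'^2=4\wp^3-4\wp$.

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Let $H_M$ be the $M$th Hermite polynomial. By \cite[Proposition~10]{romik} for even $M$, and by symmetry for odd $M$, the sum $\sum_{k\in\Z}e^{-\pi k^2}H_M(\sqrt{2\pi}\,k)$ equals $\theta_3(1)(16\Phi)^nd(n)$ if $M=4n$, and vanishes if $4\nmid M$. Multiply by $t^M/M!$ with $t=iz\sqrt{\kappa/2}$, and sum over $M$ using $\sum_M H_M(x)t^M/M!=e^{2xt-t^2}$. The double series converges absolutely, and $16\Phi t^4=2z^4$. We obtain
\begin{equation}\label{eq:F-theta}
F(z)=\frac{e^{\kappa z^2/2}}{\theta_3(1)}\sum_{k\in\Z}e^{-\pi k^2+2\pi ikz/\varpi}.
\end{equation}
The sum is a Jacobi theta function. Hence $F$ is entire, its zeros are simple and form the set $z_0+\Lambda$, and $(\log F)''$ is $\Lambda$-periodic. Both $(\log F)''$ and $s^2$ have leading term $-(z-z_0)^{-2}$ at $z_0$, the latter because $s'^2=1-s^4$. Their difference is an elliptic function with at most one simple pole, so it is constant. It vanishes at $0$.
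\end{proof}

For $w\in\C$, define an operator on entire functions by
$$
(\tau_wG)(z)=e^{-\kappa\bar wz-\kappa|w|^2/2}\,G(z+w).
$$
A direct calculation gives $\tau_v\tau_w=e^{i\kappa\im(\bar vw)}\tau_{v+w}$. In particular $\tau_\varpi$ and $\tau_{i\varpi}$ commute. For $\lambda=(a+bi)\varpi\in\Lambda$ put $\chi(\lambda)=(-1)^{ab}$. Then
$$
U_\lambda=\chi(\lambda)\tau_\lambda=\tau_\varpi^a\tau_{i\varpi}^b
$$
defines an action of $\Lambda$. We also put
$$
W(z)=e^{-\kappa|z|^2/2}F(z),\qquad Z(z)=\frac{F'(z)}{F(z)}-\kappa\bar z,\qquad g(z)=\frac{s(z)^3}{s'(z)} .
$$

\begin{lem}\label{lem:identities}
The entire functions fixed by all the $U_\lambda$ are the constant multiples of $F$. The function $Z$ is $\Lambda$-periodic, $Z(iz)=-iZ(z)$, and
\begin{align}
W(z+\lambda)&=\chi(\lambda)e^{i\kappa\im(\bar\lambda z)}W(z)\qquad(\lambda\in\Lambda),\label{eq:W-per}\\
Z(z+w)&=Z(z)+Z(w)+s(z)s(w)s(z+w),\label{eq:Z-add}\\
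Z((1+i)z)&=(1-i)\big(Z(z)-g(z)\big),\label{eq:Z-dup}\\
F((1+i)z)&=F(z)^2s'(z),\label{eq:F-dup}\\
g((1+i)z)&=\frac{-2(1-i)}{1+s(z)^4}\,g(z).\label{eq:g-dup}
\end{align}
\end{lem}

\begin{proof}
Formula \eqref{eq:F-theta} gives $\tau_\varpi F=F$. Since $F(iz)=F(z)$, also $\tau_{i\varpi}F=F$ and $Z(iz)=-iZ(z)$. So $U_\lambda F=F$ for all $\lambda$, which gives \eqref{eq:W-per} and the periodicity of $Z$. If $G$ is another fixed function, then $G/F$ is elliptic with at most one simple pole, hence constant.

Since $F'/F=\int_0^zs^2$, equation \eqref{eq:Z-add} is the addition theorem for elliptic integrals of the second kind \cite[Ch.~22]{ww}, with modulus $k^2=-1$. Taking $w=iz$ and using \eqref{eq:euler} gives \eqref{eq:Z-dup}. As $s''=-2s^3$, equation \eqref{eq:Z-dup} says that the two sides of \eqref{eq:F-dup} have the same logarithmic derivative, and they agree at $0$. Finally, differentiating the second formula in \eqref{eq:euler} gives $s'((1+i)z)=(1+s(z)^4)/s'(z)^2$, and \eqref{eq:g-dup} follows.
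\end{proof}

\section{Proof of Theorem~\ref{thm:inert}}\label{sec:inert}

Let $p=4q-1$ be prime and write $v=v_p$. Let $\log F=\sum\ell_Mz^M$, where $M$ runs over the positive multiples of $4$. By Proposition~\ref{prop:gauss},
$$
\ell_M=\frac{[z^{M-2}]\,s(z)^2}{M(M-1)},
$$
where $[z^j]$ extracts the coefficient of $z^j$.

\begin{lem}\label{lem:gamma}
The coefficient $\gamma=\ell_{p+1}$ satisfies $v(\gamma)=-1$.
\end{lem}

\begin{proof}
We must show that $[z^{p-1}]s(z)^2$ is a $p$-adic unit. Substituting $z=\arcsl(s)$ in the residue of $s^2z^{-p}\,dz$ gives
$$
[z^{p-1}]\,s(z)^2=[s^{p-3}]\left(\frac{\arcsl(s)}{s}\right)^{-p}(1-s^4)^{-1/2}.
$$
Up to degree $p-3$, the series $\arcsl(s)/s$ has $p$-integral coefficients, so in this range its $p$th power is congruent to $1$ modulo $p$. The right-hand side is therefore congruent to $4^{1-q}\binom{2q-2}{q-1}$. This is a unit since $2q-2<p$.
\end{proof}

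The next lemma says that all the other terms of $\log F$ have smaller denominators in proportion to their degree.

\begin{lem}\label{lem:others}
Put $\eta=13/14$ if $p=3$, and $\eta=1/2$ if $p\ge7$. Then
$$
v(\ell_M)-\frac1{p-1}\ge-\frac{\eta M}{p+1}\qquad(M\ne p+1).
$$
\end{lem}

\begin{proof}
Let $l=4k+1$ and $b=v(l)$. For each odd $j\le b$, the residue of $k$ modulo $p^j$ is $(3p^j-1)/4>p^j/2$, so $\lfloor2k/p^j\rfloor-2\lfloor k/p^j\rfloor=1$. By Legendre's formula, $v\big(\binom{2k}k\big)\ge\lceil b/2\rceil$. Hence the coefficient of $s^l$ in \eqref{eq:arcsl} has valuation at least
$$
-\lfloor b/2\rfloor\ge-\frac{l-1}{p^2-1},
$$
where we used $l\ge p^{2\lfloor b/2\rfloor}$. In other words, if $v(\xi)=1/(p^2-1)$, then $\xi^{-1}\arcsl(\xi s)=s+\cdots$ has integral coefficients. So does its compositional inverse $\xi^{-1}s(\xi z)$, and so does the square of that inverse. The coefficients of $s^2$ are rational, so we get
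$$
-v(\ell_M)\le\left\lfloor\frac{M-4}{p^2-1}\right\rfloor+a,\qquad\text{where } a=v(M(M-1)).
$$

Suppose $p\ge7$. We claim that $M\ge4pa$. This is clear if $a=0$, and if $p\mid M$ then $M\ge4p^a\ge 4pa$. If $p\mid M-1$, we use $M-1\equiv3\pmod4$ and $M-1\ne p$. These give $M>5p$ if $a=1$, $M>3p^2$ if $a=2$, and $M>p^a\ge4pa$ if $a\ge3$. This proves the claim. Together with $M\ge4$, it gives $(p-1)a+1\le M/4$. Therefore
$$
-v(\ell_M)+\frac1{p-1}\le\frac M{p^2-1}+\frac M{4(p-1)}=\frac{(p+5)M}{4(p^2-1)}\le\frac M{2(p+1)} .
$$

Suppose $p=3$, and write $M=4j$ with $j\ge2$. We need
$$
\left\lfloor\frac{j-1}2\right\rfloor+a+\frac12\le\frac{13j}{14}.
$$
For $j=2,\ldots,6$ the left-hand side is $\frac12,\frac52,\frac52,\frac52,\frac72$, and the inequality holds. For $j\ge7$ it suffices to have $a\le3j/7$. This is clear if $a\le3$, and if $a\ge4$ then $j\ge3^a/4\ge7a/3$.
\end{proof}

To prove the theorem, remove the dominant term and write
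$$
e^{-\gamma z^{p+1}}F(z)=\prod_{M\ne p+1}\ \sum_{k=0}^\infty\frac{\ell_M^kz^{Mk}}{k!}=\sum_{M\ge0}G_Mz^M .
$$
Since $v(k!)\le k/(p-1)$, Lemma~\ref{lem:others} gives $v(G_M)\ge-\eta M/(p+1)$. For $0\le r<q$ and $j\ge0$, put $c_{r,j}=\gamma^{-j}G_{4r+(p+1)j}$. By Lemma~\ref{lem:gamma},
$$
v(c_{r,j})\ge\frac j{14}\quad\text{if }p=3,\qquad v(c_{r,j})>\frac{j-1}2\quad\text{if }p\ge7 .
$$
Here we used $r=0$ in the first case and $4r<p+1$ in the second. So the rational numbers $c_{r,j}$ with $j\ge1$ lie in $p\Z_p$ and tend to $0$. Also $c_{r,0}=[z^{4r}]F=2^rd(r)/(4r)!$. Hence
$$
f_r(X)=2^{-r}\sum_{j=0}^\infty c_{r,j}\,X(X-1)\cdots(X-j+1)
$$
belongs to $d(r)/(4r)!+pX\Z_p\langle X\rangle$.

If $n=qm+r$, then $4n=(p+1)m+4r$. Comparing coefficients of $z^{4n}$ in $F=e^{\gamma z^{p+1}}\sum G_Mz^M$ gives
$$
\frac{2^nd(n)}{(4n)!}=\sum_{j=0}^mG_{4r+(p+1)j}\frac{\gamma^{m-j}}{(m-j)!}=\frac{\gamma^m}{m!}\,2^rf_r(m).
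$$
This is \eqref{eq:factor} with $u=p\gamma/2^q$. Since $4r<p$, the number $f_r(m)$ is a $p$-adic integer, and it is a unit exactly when $p\nmid d(r)$.
\qed

\section{Proof of Corollary~\ref{cor:vanish}}\label{sec:vanish}

Legendre's formula gives $E_p(M)=M/(p^2-1)+O(\log M)$. Part (a) follows, because $v_p(d(n))\ge E_p(4n)$ with equality whenever $q\mid n$.

For the other parts, let $m=\lfloor M/(p+1)\rfloor$ and observe that
\begin{equation}\label{eq:E-sum}
E_p(M)=\sum_{\substack{1\le j\le M\\ (p+1)\nmid j}}v_p(j)-m .
\end{equation}
In particular,
$$
S(k):=k+E_p(k)=\sum_{\substack{1\le j\le k\\(p+1)\nmid j}}\big(1+v_p(j)\big)
$$
is a nonnegative, nondecreasing function of $k$. The indices in \eqref{eq:E-sum} form $m$ blocks of $p$ consecutive integers, followed by the interval $((p+1)m,M]$. Each full block contains exactly one multiple of $p$. Let $\varepsilon(M)\in\{0,1\}$ be the number of multiples of $p$ in the last interval. Counting each multiple of $p$ once, and then adding the extra contribution of the multiples of $p^2$, we get
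\begin{equation}\label{eq:E-rec}
E_p(M)=S\big(\lfloor M/p^2\rfloor\big)+\varepsilon(M).
\end{equation}
Thus $E_p\ge0$, so $S(e)\ge e$ and the integer $k$ in (b) is at most $e$. If $4n\ge kp^2$, then $E_p(4n)\ge S(k)\ge e$. This proves (b).

By the minimality of $k$ we have $S(k-1)<e\le S(k)$, so $p+1\nmid k$. Write $kp^2=(p+1)m+t$ with $1\le t\le p$. For $qm\le n<kp^2/4$, formula \eqref{eq:E-rec} gives $E_p(4n)=S(k-1)$. Since $d(0)=1$, we have $N\ge qm\ge(kp^2-p)/4$. Theorem~\ref{thm:inert} now gives $v_p(d(N))=S(k-1)<e$, and $v_p(d(n))\ge S(k-1)+1$ for $N<n<kp^2/4$. If $p\nmid k$, then $S(k-1)+1=S(k)\ge e$. This proves (c).
\qed

\section{A formula for $d(n)$ at a prime $p\equiv1\pmod 4$}\label{sec:finite}

In this section and the next, $p=4q+1=\alpha\bar\alpha$ with $\alpha\in\Z[i]$, and $\rho=\alpha/\bar\alpha$. Embed $\overline\Q$ in $\C_p$ so that $v(\alpha)=1$ and $v(\bar\alpha)=0$, where $v=v_p$. Then $v(\rho)=1$. Let $\cO$ be the ring of integers of $\C_p$ and $\fm$ its maximal ideal. A \emph{unit} means a unit of $\cO$.

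The group $H=\bar\alpha^{-1}\Lambda/\Lambda$ is cyclic of order $p$. We use the same letter for an element of $H$ and for a representative in $\C$. Since $z_0$ has order $2$ modulo $\Lambda$, the function $F$ does not vanish at these points. Put
$$
y_P=\rho Z(P)\qquad(P\in H).
$$

\begin{lem}\label{lem:units}
Let $P,Q$ be nonzero elements of $H$.
\begin{enumerate}
\item[(a)] The numbers $s(P)$ and $s'(P)$ are algebraic and are units. If $s(P)^2\equiv s(Q)^2\pmod\fm$, then $Q=\pm P$. The numbers $s(P)^4$ take $q$ distinct values modulo $\fm$.
\item[(b)] The number $W(P)$ is algebraic and is a unit.
\item[(c)] The number $y_P$ is algebraic and is a unit, and $y_{aP}\equiv ay_P\pmod p$ for $a\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The curve $\C/\Lambda$ is $Y^2=4X^3-4X$, which has good reduction at $p$. The kernel of reduction is given by the formal group \cite[Ch.~VII]{silverman}. The endomorphism $\bar\alpha$ acts on the formal group with unit linear coefficient, hence as an automorphism. So reduction is injective on $H$. In particular, the reduction of $P$ has odd order $p$, and so $\wp(P)\not\equiv0,\pm1,\infty\pmod\fm$. Also $\wp(P)\equiv\wp(Q)$ only if $Q=\pm P$. The assertions follow from $\wp=1/s^2$, $s'^2=1-s^4$ and $s(iz)^2=-s(z)^2$.

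(b) By \eqref{eq:F-dup} we have $W((1+i)z)=W(z)^2s'(z)$. Iterating this and using (a) shows that $W((1+i)^{p-1}P)/W(P)^{2^{p-1}}$ is algebraic and is a unit. Since $(1+i)^{p-1}P\equiv P\pmod\Lambda$, formula \eqref{eq:W-per} shows that $W((1+i)^{p-1}P)/W(P)$ is a root of unity. So $W(P)^{2^{p-1}-1}$ is algebraic and is a unit.

(c) Put $\psi(z)=\sum_{Q\in H}s(z)s(Q)s(z+Q)$. Summing \eqref{eq:Z-add}, with $z=P$, over $w\in H$ gives $pZ(P)=-\psi(P)$. Therefore $y_P=-\psi(P)/\bar\alpha^2$ is algebraic and lies in $\cO$. Now \eqref{eq:Z-add} gives $y_{P+Q}\equiv y_P+y_Q\pmod p$, and hence $y_{aP}\equiv ay_P$.

It remains to show that some $\psi(P)$ is a unit. Let $\Pi(X)=\prod(1+s(Q)^2X)$, with one factor for each pair $\pm Q$ of nonzero elements of $H$. Combining the terms $Q$ and $-Q$ of $\psi$ by means of \eqref{eq:euler}, we find
$$
\Pi(s(z)^2)\,\psi(z)=2s(z)s'(z)\,\Pi'(s(z)^2).
$$
The polynomial $\Pi'\in\cO[X]$ has degree $(p-3)/2$ and unit leading coefficient. By (a), the numbers $s(P)^2$ take $(p-1)/2$ distinct values modulo $\fm$. So $\Pi'(s(P)^2)$ is a unit for some $P\neq0$, and then so is $\psi(P)$.
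\end{proof}

Let $P_1,\ldots,P_q$ represent the orbits of $H\setminus\{0\}$ under multiplication by $i$, and put $t_j=y_{P_j}^4/2$. Note that $y_P^4$ is constant on each orbit.

\begin{prop}\label{prop:finite}
There are units $c,w_1,\ldots,w_q$ and series $B_j\in1+p^2\cO\langle X\rangle$, each congruent modulo $p^3$ to a polynomial of degree at most $2$, such that
\begin{equation}\label{eq:finite}
d^*(n):=\left(1-\frac{\rho^{4n}}c\right)d(n)=\sum_{j=1}^qw_j\,t_j^n\,B_j(n)\qquad(n\ge0).
\end{equation}
Modulo $p$, the ratios $t_j/t_1$ are the $q$ distinct $q$th roots of unity in $\Z/p\Z$, and $t_j^q\equiv C\pmod p$.
\end{prop}

\begin{proof}
\emph{Step 1: decomposing $F$.} Put $\widetilde F(z)=F(\rho z)$. Since the complex number $\rho$ has absolute value $1$, we have $(\tau_w\widetilde F)(z)=(\tau_{\rho w}F)(\rho z)$. Next, $\chi(\lambda)=-1$ exactly when $\lambda/\varpi\equiv1+i\pmod2$. So $\chi$ is invariant under multiplication by Gaussian integers of odd norm. For $\mu\in\Lambda$ it follows that
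$$
(U_{\bar\alpha\mu}\widetilde F)(z)=(U_{\alpha\mu}F)(\rho z)=\widetilde F(z).
$$
Thus $U_\lambda\widetilde F$ depends only on $\lambda$ modulo $\bar\alpha\Lambda$, and the sum of these $p$ functions is fixed by the action of $\Lambda$. By Lemma~\ref{lem:identities} there is a constant $c$ with
\begin{equation}\label{eq:decomp}
cF=\sum_{\lambda\in\Lambda/\bar\alpha\Lambda}U_\lambda\widetilde F .
\end{equation}

\emph{Step 2: comparing coefficients.} As $\lambda$ runs over $\Lambda/\bar\alpha\Lambda$, the point $P=\rho\lambda$ runs over $H$. Expanding $\log F$ at $P$ gives
$$
(U_\lambda\widetilde F)(z)=W_P\,e^{y_Pz}\exp\left(\sum_{k=2}^\infty(s^2)^{(k-2)}(P)\frac{(\rho z)^k}{k!}\right),\qquad W_P=\chi(\lambda)W(P).
$$
The derivatives of $s^2$ lie in $\Z[s,s']$, so their values at $P$ lie in $\cO$. By the exponential formula, the last factor equals $\sum_kb_k(P)(\rho z)^k/k!$ with $b_k(P)\in\cO$, $b_0=1$ and $b_1=0$.

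Let $a_M=F^{(M)}(0)$, which is an integer. The term $\lambda=0$ of \eqref{eq:decomp} is $\widetilde F$, so differentiating $M$ times at $0$ gives
\begin{equation}\label{eq:aM}
(c-\rho^M)a_M=\sum_{P\ne0}W_P\,y_P^M\beta_P(M),\qquad
\beta_P(X)=\sum_{k=0}^\infty\binom Xk\frac{\rho^kb_k(P)}{y_P^k}.
\end{equation}
Since $p\ge5$, the valuation of $\rho^k/k!$ is $2$ for $k=2$, is at least $3$ for $k\ge3$, and tends to infinity. Hence $\beta_P\in1+p^2\cO\langle X\rangle$, and modulo $p^3$ it is a polynomial of degree at most $2$.

The case $M=0$ of \eqref{eq:aM} shows that $c$ is algebraic and lies in $\cO$. If $c$ were in $\fm$, we would have $\sum_{P\ne0}W_Py_P^M\equiv0\pmod\fm$ for $1\le M\le p-1$. Vandermonde's determinant rules this out, because by Lemma~\ref{lem:units} the $y_P$ are units that are distinct modulo $\fm$ and the $W_P$ are units. So $c$ is a unit.

We have $(U_{i\lambda}\widetilde F)(iz)=(U_\lambda\widetilde F)(z)$. Therefore, when $M=4n$, the four points of an orbit contribute equally to \eqref{eq:aM}. Since $a_{4n}=2^nd(n)$, we obtain \eqref{eq:finite} with $w_j=4W_{P_j}/c$ and $B_j(X)=\beta_{P_j}(4X)$.

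\emph{Step 3: the residues of the $t_j$.} By Lemma~\ref{lem:units}(c), the ratios $t_j/t_1$ reduce to the $q$ nonzero fourth powers modulo $p$, which are the $q$th roots of unity. Also, all the $y_P^{p-1}$ with $P\ne0$ have the same residue $A\in\cO/p\cO$. By \eqref{eq:aM}, $a_{M+p-1}\equiv Aa_M\pmod p$ for $M\ge1$.

Consider the ring of series $\sum e_Mz^M/M!$ with $e_M\in\cO$, and reduce the $e_M$ modulo $p$. With $D=d/dz$, the operator $\delta=D^p-AD$ is a derivation of the resulting ring, and it commutes with $D$. We have just shown that $\delta F=0$. Since $s^2=(FF''-F'^2)/F^2$, it follows that $2s\,\delta s=0$. The coefficient of $z$ in this equation gives $A\equiv s^{(p)}(0)$.

The coefficients of degree less than $p$ in \eqref{eq:arcsl} are $p$-integral. Inverting the series therefore gives
$$
[z^p]\,s(z)\in-\frac1{4^qp}\binom{2q}q+\Z_p .
$$
By Wilson's theorem, $A\equiv4^{-q}\binom{2q}q$. Thus $t_j^q\equiv A/2^q\equiv8^{-q}\binom{2q}q\equiv C\pmod p$, since $16^q\equiv1$.
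\end{proof}

\section{Proof of Theorem~\ref{thm:split}}\label{sec:split}

The following lemma is the reason why no prime other than $5$ can be exceptional.

\begin{lem}\label{lem:five}
Suppose that for some positive integer $L$ prime to $p$ we have $t_j^L\equiv1\pmod{p^2}$ for all $j$. Then $p=5$.
\end{lem}

\begin{proof}
Let $P\in H$ be nonzero. By Lemma~\ref{lem:units}, $g(P)$ is a unit. By \eqref{eq:Z-dup},
$$
\frac{y_{(1+i)P}}{y_P}=(1-i)\left(1-\rho\,\frac{g(P)}{y_P}\right).
$$
By hypothesis, the $4L$th power of the left-hand side is $1$ modulo $p^2$. Therefore
$$
(1-i)^{4L}\left(1-4L\rho\,\frac{g(P)}{y_P}\right)\equiv1\pmod{p^2}.
$$
Since $v(4L\rho)=1$, the residue of $g(P)/y_P$ modulo $p$ does not depend on $P$. Consequently
$$
\frac{g((1+i)P)}{g(P)}\equiv\frac{y_{(1+i)P}}{y_P}\equiv1-i\pmod p .
$$
Comparing with \eqref{eq:g-dup}, we get $s(P)^4\equiv-3\pmod p$ for every nonzero $P\in H$. But $s(P)^4$ takes $q$ distinct values modulo $\fm$. So $q=1$.
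\end{proof}

We now prove the theorem. We will use two consequences of Proposition~\ref{prop:finite}:
\begin{equation}\label{eq:basic}
d^*(n)\equiv d(n)\pmod{p^{4n}},\qquad B_j(n+T)\equiv B_j(n)\pmod{p^{v(T)+2}}.
\end{equation}
By the first, $d$ and $d^*$ have the same least period modulo $p^e$. From $t_j^q\equiv C\pmod p$ we get $t_j^{qp^{e-1}}\equiv C^{p^{e-1}}\pmod{p^e}$. So \eqref{eq:finite} gives
\begin{equation}\label{eq:star}
d^*(n+qp^{e-1})\equiv C^{p^{e-1}}d^*(n)\pmod{p^e}\qquad(n\ge0).
\end{equation}
Iterating $\nu$ times shows that $q\nu p^{e-1}$ is a period of $(d^*(n))_{n\ge0}$ modulo $p^e$.

\medskip\noindent
\emph{The least period for $p\ne5$.} Suppose that $d^*(n+T)\equiv d^*(n)\pmod{p^e}$ for all large $n$, and put $k=\min(e,v(T)+2)$. By \eqref{eq:finite} and \eqref{eq:basic},
$$
\sum_{j=1}^qw_j(t_j^T-1)\,t_j^nB_j(n)\equiv0\pmod{p^k}
$$
for all large $n$. For $q$ consecutive values of $n$, the matrix $(t_j^nB_j(n))$ is invertible over $\cO$: modulo $\fm$ it equals $(t_j^n)$, and the $t_j$ have distinct nonzero residues. Hence
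$$
t_j^T\equiv1\pmod{p^k}\qquad(1\le j\le q).
$$
Reducing modulo $p$ and taking ratios shows that $q\mid T$. Then $C^{T/q}\equiv1\pmod p$, so $q\nu\mid T$. Since $t_j^{q\nu}\equiv1\pmod p$, the binomial theorem gives
$$
v(t_j^T-1)=v(t_j^{q\nu}-1)+v(T).
$$
If $v(T)\le e-2$, then $k=v(T)+2$, and so $t_j^{q\nu}\equiv1\pmod{p^2}$ for all $j$. This contradicts Lemma~\ref{lem:five}. Thus $q\nu p^{e-1}\mid T$, as required.

\medskip\noindent
\emph{The least period for $p=5$.} Here $d^*(n)=w_1t_1^nB_1(n)$, and $d^*(n)\equiv d(n)\pmod{5^4}$ for $n\ge1$. Hence $t_1\equiv d(2)/d(1)=-1\pmod{25}$. It follows that $(-1)^{n-1}d^*(n)=\varphi(n)$, where
$$
\varphi(X)=-w_1B_1(X)\sum_{k=0}^\infty\binom Xk(-t_1-1)^k\in\cO\langle X\rangle .
$$
Modulo $125$, this series is a polynomial of degree at most $2$, and its values at $1,2,3$ are $1,1,51$. By interpolation, $\varphi=1+25h$ with $h\in\cO\langle X\rangle$ and $h\equiv(X-1)(X-2)\pmod5$. Therefore
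$$
\frac{\varphi(n+T)-\varphi(n)}{25T}\equiv2n+T-3\pmod5 .
$$
This quotient is integral for all $n\ge0$ and is a unit for infinitely many $n$. Every period is even, since $d^*(n)\equiv(-1)^{n-1}\pmod5$. So $T$ is a period modulo $5^e$ exactly when $T$ is even and $5^e\mid25T$, and it is then a period of the whole sequence $(d^*(n))_{n\ge0}$. The least such $T$ is $2\cdot5^{\max(e-2,0)}$.

\medskip\noindent
\emph{The range of validity of \eqref{eq:two-cong}.} Let $(T,C')$ be either $(T_e,1)$ or $(qp^{e-1},C^{p^{e-1}})$. We have shown that $d^*(n+T)\equiv C'd^*(n)\pmod{p^e}$ for all $n\ge0$. In both cases $4T\ge e$, so $d(n+T)\equiv d^*(n+T)\pmod{p^e}$. Hence
$$
d(n+T)-C'd(n)\equiv C'\big(d^*(n)-d(n)\big)=-\frac{C'}c\,\rho^{4n}d(n)\pmod{p^e}.
$$
The right-hand side has valuation $4n+v(d(n))$. This completes the proof.
\qed

\medskip
Finally we check that $C$ is a square modulo $p$. Write $p=a^2+b^2$ with $a\equiv1\pmod4$. Gauss's congruence $\binom{2q}q\equiv2a\pmod p$ \cite[Ch.~9]{bew} gives $C\equiv2^{q+1}a$. By quadratic reciprocity, $\big(\frac ap\big)=\big(\frac p{|a|}\big)=1$ and $\big(\frac2p\big)=(-1)^q$. So $\big(\frac Cp\big)=(-1)^{q(q+1)}=1$.

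\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

By result (iii) of \cite{km}, the sequence is purely periodic modulo $2^e$ and its least period divides $2^{e-1}$. The case $e=3$ follows from $d(2)\not\equiv d(0)\pmod8$. For $e\ge4$, put $T=2^{e-2}\ge4$. Since $d(1)=1$, it suffices to prove that
\begin{equation}\label{eq:two-goal}
d(T+1)\equiv1+2T\pmod{4T}.
\end{equation}

Put $X=z^4/4$ and $Y=s(z)^4/4$. The numbers $\binom{2k}k$ with $k\ge1$ are even, so \eqref{eq:arcsl} gives $z/s\in1+2Y\Z_2[[Y]]$. Taking fourth powers gives $X\in Y+8Y^2\Z_2[[Y]]$, and hence $Y\in X+8X^2\Z_2[[X]]$. Write $\log F(z)=L(X)$. By \eqref{eq:F-dup},
$$
L(X)-\tfrac12L(-4X)=-\tfrac14\log(1-4Y)\in X+2X^2+8X^2\Z_2[[X]].
$$
The factor $1-\frac12(-4)^k$ equals $3$ for $k=1$, and is congruent to $1$ modulo $8$ for $k\ge2$. So $L\in X/3+2X^2+8X^2\Z_2[[X]]$, and
$$
e^{-X/3}F(z)=\sum_{j\ge0}c_jX^j\in e^{2X^2}\big(1+8X^2\Z_2[[X]]\big).
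$$
Since $2^k/k!\in2\Z_2$ for $k\ge1$, we have $c_0=1$, $c_1=0$, $c_2\equiv2\pmod8$, $c_3\equiv0\pmod8$, and $c_j\in2\Z_2$ for $j\ge4$.

Compare coefficients of $X^n$, using $(4n)!=8^nn!\,(2n-1)!!\,(4n-1)!!$. This gives
$$
d(n)=\frac{(2n-1)!!\,(4n-1)!!}{3^n}\sum_{j=0}^n3^jc_j\,n(n-1)\cdots(n-j+1).
$$
Take $n=T+1$. The term $j=2$ is congruent to $2T$ modulo $4T$, and the term $j=3$ is divisible by $8T$. The terms with $j\ge4$ are divisible by $2T(T-2)$, hence by $4T$. So the sum is congruent to $1+2T$ modulo $4T$.

For the factor in front, we claim that $(2T-1)!!\equiv1+2T\pmod{4T}$ for every power of two $T\ge4$. This holds for $T=4$. The induction step is
$$
(4T-1)!!=\prod_{\substack{0<j<2T\\ j\text{ odd}}}j(4T-j)\equiv\big((2T-1)!!\big)^2(1+4T)^T\equiv1+4T\pmod{8T}.
$$
Since also $3^T\equiv1\pmod{4T}$, we get
$$
\frac{(2T+1)!!\,(4T+3)!!}{3^{T+1}}\equiv(1+2T)^2\equiv1\pmod{4T}.
$$
This proves \eqref{eq:two-goal}.
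\qed

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Are there infinitely many primes $p=4q-1$ that, like $71$ and $283$, divide some $d(r)$ with $r<q$? Are there infinitely many that do not?

\item If $p\mid d(r)$, how many zeros does $f_r$ have in $\Z_p$? A bound $v_p(f_r(m))=o(m)$ in these classes would turn the lower limit in Corollary~\ref{cor:vanish}(a) into a limit for every $p\equiv3\pmod 4$.

\item Which other modular forms have Taylor coefficients at complex multiplication points that factor as in \eqref{eq:factor}?
\end{enumerate}

\section*{Appendix: a table of initial values}

The last two columns are the exponents of $3$ and $7$ given by Theorem~\ref{thm:inert}. The large cofactors are not claimed to be prime.
$$
\begin{array}{|c|r|l|c|c|}
\hline
n&d(n)&|d(n)|&E_3(4n)&E_7(4n)\\
\hline
0&1&1&0&0\\
1&1&1&0&0\\
2&-1&1&0&0\\
3&51&3\cdot17&1&0\\
4&849&3\cdot283&1&0\\
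5&-26199&3^2\cdot41\cdot71&2&0\\
6&1341999&3^2\cdot149111&2&0\\
7&82018251&3^4\cdot7\cdot144653&4&1\\
8&18703396449&3^4\cdot230906129&4&0\\
9&-993278479599&3^4\cdot7\cdot1751813897&4&1\\
\hline
\end{array}
$$

\end{document}
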